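\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\P{{\mathbf P}}
\def\Qb{\bar{\mathbf Q}}
\def\Ag{{\mathcal A}}
\def\EE{{\mathcal E}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Aut{\mathrm{Aut}}
\def\Mat{\mathrm{Mat}}
\def\SL{\mathrm{SL}}
\def\Sch{\mathrm{Sch}}
\def\td{\mathrm{td}}
\def\rk{\mathrm{rk}\,}
\def\alg{\mathrm{alg}}
\def\tr{\mathrm{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}

\title[Isogenies, endomorphisms and stability]
{Isogenies of abelian varieties, their endomorphisms and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

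We write $\Qb\subset\C$ for the field of algebraic numbers. All abelian
varieties below are complex, and $\End^0(X)$ stands for $\End(X)\otimes\Q$.
Let $\Ag_g$ be the coarse moduli space of principally polarized abelian
varieties of dimension $g$. Its complex points form a set definable in the
field $\C$. Let $I_g(X,Y)$ be the relation on this set which says that $X$ and
$Y$ are isogenous, with no condition on polarizations or torsion points. Put
$$\C_g=(\C,+,\cdot,I_g).$$
We identify $\Ag_1$ with $\C$ by means of the $j$-invariant. Thus $I_1(a,b)$
holds exactly when $\Phi_N(a,b)=0$ for one of the modular polynomials $\Phi_N$,
$N\ge1$.

A structure is {\sl $\kappa$-stable} if its theory has at most $\kappa$ types
over each set of cardinality $\kappa$, and {\sl stable} if it is
$\kappa$-stable for some infinite $\kappa$. It has the {\sl strict order
property} if some definable preorder has arbitrarily long strict chains. It has
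the {\sl $k$-independence property} if there is a formula
$\varphi(x;y_1,\dots,y_k)$ such that for every $n$ one can find tuples
$b_{l,m}$ ($l\le k$, $m\le n$) and $a_T$ ($T\subset\{1,\dots,n\}^k$) with
$$\varphi(a_T;b_{1,m_1},\dots,b_{k,m_k})\iff (m_1,\dots,m_k)\in T.$$
Each of the last two properties implies instability.

Scanlon (\cite{Scanlon}, \S 3) showed that $I_1$ is definable in the field
$\C(t)$, and he asked whether $\C_1$ is stable (\cite{Scanlon}, Question 5.5).
Dembner and Franklin \cite{DF} proved that isogeny of elliptic curves {\sl with
a marked torsion point} has the strict order property, and deduced that $\C(t)$
is unstable; see also \cite{CFTY}. They point out that the question about the
bare isogeny relation remains open.

We decide the stability of the bare isogeny relation in every dimension
$g\ge4$.

\begin{thm}
\label{high}
If $g\ge4$ then $\C_g$ is unstable. More precisely, it has the strict order
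property and the $k$-independence property for every $k$.
\end{thm}

Chernikov and Hempel \cite{CH} conjecture that a field with the $1$-independence
property has the $k$-independence property for all $k$. The next statement
confirms this for $\C(t)$.

\begin{cor}
\label{ct}
The field $\C(t)$ has the $k$-independence property for every $k$.
\end{cor}

Elliptic curves behave in the opposite way. Here our answer is not
unconditional. We reduce Scanlon's question to the algebraic numbers, and we
answer it affirmatively assuming the following form of the Zilber--Pink
conjecture \cite{Pink}. A subvariety of $\A^n$ is called {\sl special} if it is
an irreducible component of a locus defined by conditions of the form
$\Phi_N(x_i,x_l)=0$ or $x_i=c$, where $c$ is a singular modulus.

\begin{conj}
\label{zp}
Let $V\subset\A^n$ be an irreducible variety over $\Qb$ and let $T$ be the
smallest special subvariety containing $V$. Then the points of $V$ that lie on
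special subvarieties of $T$ of codimension greater than $\dim V$ are not
Zariski dense in $V$.
\end{conj}

Let $I^{\tr}$ be the restriction of $I_1$ to $\C\setminus\Qb$.

\begin{thm}
\label{low}
\begin{enumerate}
\item[(i)]
Let $\EE$ be an expansion of the field $\Qb$ by countably many relations. If
$\EE$ is $\kappa$-stable then so is the expansion of $(\C,+,\cdot,I^{\tr})$ by
the relations of $\EE$. In particular, $(\C,+,\cdot,I^{\tr})$ is
$\aleph_0$-stable, and $\C_1$ is stable as soon as $(\Qb,+,\cdot,I_1)$ is.
\item[(ii)]
If Conjecture \ref{zp} holds then $\C_1$ is $\aleph_0$-stable.
\end{enumerate}
\end{thm}

\begin{ex}
Let $W\subset\Ag_4$ consist of the principally polarized fourfolds having an
automorphism that acts on the tangent space with eigenvalues $i,i,-i,-i$. Let
$S$ be an abelian surface such that $\End^0(S)$ is the quaternion algebra of
discriminant $6$, and let $E$ be an elliptic curve. By Theorem \ref{split}
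below, $S\times E^2$ is isogenous to a member of $W$ when
$\End^0(E)=\Q(\sqrt{-3})$, but not when $\End^0(E)=\Q(\sqrt{-7})$. The reason
is that $2$ splits in the second field. Thus isogenies of fourfolds detect the
splitting of primes in quadratic fields.
\end{ex}

\begin{rems}
\begin{enumerate}
\item[(i)]
Conjecture \ref{zp} is used only for Theorem \ref{low}(ii). We do not treat
$g=2$ and $g=3$.
\item[(ii)]
Products of polarized abelian varieties give morphisms
$\Ag_a\times\Ag_b\to\Ag_{a+b}$. By Poincar\'e's reducibility theorem, $X$ and
$Y$ are isogenous if and only if $X\times Z$ and $Y\times Z$ are. Hence $I_h$
is definable in $\C_g$ for $h\le g$, and it suffices to prove Theorem
\ref{high} for $g=4$.
\item[(iii)]
The proof of Theorem \ref{low} uses Hrushovski's predimension method
\cite{Hrushovski}. The idea of deriving a predimension inequality from a
conjecture on unlikely intersections is Zilber's \cite{Zilber}. The closest
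earlier stability result known to us is that of Aslanyan and Kirby \cite{AK} on
blurrings of the graph of the $j$-function. Theorem \ref{dense} is an instance
of the density of likely intersections (see \cite{ES}); we include a short
proof.
\end{enumerate}
\end{rems}

\section{Quaternion algebras and abelian varieties of Weil type}

Put $F=\Q(i)$. For a positive rational number $c$ let $D_c$ be the quaternion
$\Q$-algebra generated by $i$ and $u$ with
$$i^2=-1,\quad u^2=c,\quad ui=-iu.$$
We have $D_c\cong D_{c'}$ if and only if $cc'$ is a norm from $F$. Let $\Pi$
consist of $2$ and the primes congruent to $3$ modulo $4$. The ramification
sets of the algebras $D_c$ are exactly the finite subsets of $\Pi$ of even
cardinality. An imaginary quadratic field splits $D_c$ if and only if no prime
ramified in $D_c$ splits in that field.

\begin{defn}
A {\sl gaussian structure} on an abelian variety $X$ consists of a unital
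embedding $F\subset\End^0(X)$ and the Riemann form $\psi$ on $H_1(X,\Q)$ of a
rational polarization, such that $\psi(ix,iy)=\psi(x,y)$.
\end{defn}

A gaussian structure gives rise to the $F$-hermitian form
$$h(x,y)=\psi(ix,y)+i\,\psi(x,y).$$
Let $J$ be the complex structure on $H_1(X,\R)$, with the convention
$\psi(Jx,x)>0$. Then $h$ is positive on the subspace where $J=i$ and negative
on the subspace where $J=-i$. We call the structure {\sl balanced} if $h$ has
signature $(m,m)$. Its {\sl discriminant} is then the positive number
$(-1)^m\det h$, taken modulo norms from $F$. This is the usual discriminant of
an abelian variety of Weil type \cite{Geemen}. It is multiplicative in
products.

\begin{lem}
\label{surface}
An abelian surface $S$ has a balanced gaussian structure of discriminant $c$ if
and only if $D_c$ embeds unitally in $\End^0(S)$.
\end{lem}

\begin{proof}
Suppose that $S$ has such a structure. In a suitable $F$-basis,
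$$h(x,y)=a(x_1\bar y_1-cx_2\bar y_2),\quad a\in\Q^*.$$
Put $u(x_1,x_2)=(c\bar x_2,\bar x_1)$. Then $u^2=c$, $ui=-iu$ and
$h(x,y)=a\det(x,uy)$. Therefore $u$ commutes with every $F\otimes\R$-linear
isometry of $h$ of determinant $1$. The operator $J$ is such an isometry,
because its eigenvalues are $i$ and $-i$. Hence $u\in\End^0(S)$.

Conversely, let $D_c\subset\End^0(S)$. Starting with any Riemann form $\psi_0$,
put
$$\psi_1(x,y)=\psi_0(x,y)+\psi_0(ix,iy),\quad
\psi(x,y)=c\,\psi_1(x,y)+\psi_1(ux,uy).$$
Then $\psi$ is a Riemann form with $\psi(ix,iy)=\psi(x,y)$ and
$\psi(ux,y)=\psi(x,uy)$. It follows that $h(x,ux)=0$ and
$h(ux,ux)=-c\,h(x,x)$. If $h(x,x)\ne0$ then the basis $x,ux$ shows that the
structure is balanced of discriminant $c$.
\end{proof}

Let $W\subset\Ag_4$ be the set described in the Introduction. It is
constructible, since the automorphism scheme of a family of polarized abelian
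varieties is of finite type.

\begin{lem}
\label{weil}
An abelian fourfold is isogenous to a member of $W$ if and only if it has a
balanced gaussian structure of discriminant $1$.
\end{lem}

\begin{proof}
If $X\in W$ then $H_1(X,\Z)$ is a free $\Z[i]$-module, on which $h$ is
unimodular of signature $(2,2)$. Thus $\det h=1$. Conversely, hermitian forms
over $F$ are classified by signature and determinant modulo norms
\cite{Landherr}. So a form of signature $(2,2)$ and discriminant $1$ has matrix
$\mathrm{diag}(1,1,-1,-1)$ in some basis. The $\Z[i]$-span of that basis is
self-dual for $\psi$, and defines an isogenous fourfold belonging to $W$.
\end{proof}

\begin{thm}
\label{split}
Let $S$ be a simple abelian surface and $E$ an elliptic curve. The following
conditions are equivalent.
\begin{enumerate}
\item[(i)] $S\times E^2$ is isogenous to a member of $W$.
\item[(ii)] $\End^0(S)\cong D_c$ for some $c$, and $\End^0(E)$ is an imaginary
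quadratic field that splits $D_c$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i), and take the structure provided by Lemma \ref{weil}. Since
$\Hom(S,E)=0$, it is a product of gaussian structures on $S$ and $E^2$. The
first of these is balanced, for otherwise $J=\pm i$ and $S$ is isogenous to the
square of $\C/\Z[i]$. Hence the second is balanced too, and both have the same
discriminant $c$. By Lemma \ref{surface}, $D_c$ embeds in $\End^0(S)$ and in
$\Mat_2(\End^0(E))$. The algebra $\End^0(S)$ is a division algebra of dimension
at most $4$, so it equals $D_c$. Therefore $D_c$ does not embed in $\Mat_2(\Q)$.
Thus $L=\End^0(E)$ is an imaginary quadratic field, and
$D_c\otimes L\cong\Mat_2(L)$.

If (ii) holds then, by Lemma \ref{surface}, both $S$ and $E^2$ have balanced
structures of discriminant $c$. Their product has discriminant $1$, and Lemma
\ref{weil} gives (i).
\end{proof}

\begin{cor}
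\label{four}
The structure $\C_4$ has the strict order property and the $k$-independence
property for every $k$.
\end{cor}

\begin{proof}
For $S\in\Ag_2$ and $E\in\Ag_1$ let $R(S,E)$ say that $S$ is not isogenous to a
product of elliptic curves and that $S\times E^2$ is isogenous to a member of
$W$. This relation is definable in $\C_4$. So is the set $\mathcal S$ of those
$S$ for which $R(S,E)$ holds for some $E$.

By Theorem \ref{split}, $\mathcal S$ consists of the surfaces whose
endomorphism algebra is a division algebra of the form $D_c$. Let $\Sigma(S)$
be its ramification set. Every indefinite quaternion division algebra over $\Q$
is the endomorphism algebra of an abelian surface (\cite{BL}, Ch. 9), and every
abelian surface is isogenous to a principally polarized one. So every nonempty
even subset of $\Pi$ occurs as $\Sigma(S)$.

For $S,S'\in\mathcal S$ write $S\preceq S'$ if $R(S',E)$ implies $R(S,E)$ for
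all $E$. There are imaginary quadratic fields with any prescribed splitting
behaviour at finitely many primes. Therefore
$$S\preceq S'\iff\Sigma(S)\subset\Sigma(S').$$
This gives the strict order property.

Now consider the formula
$$\varphi(x;y_1,\dots,y_k):\quad \exists S\in\mathcal S\
\bigl(S\preceq x\ \wedge\ R(S,y_1)\wedge\dots\wedge R(S,y_k)\bigr).$$
Choose distinct odd primes $q$ and $p_\mu$ in $\Pi$, where $\mu$ runs through
$\{1,\dots,n\}^k$. Let $E_{l,m}$ be an elliptic curve with complex
multiplication by a field in which $2$ is inert, $q$ splits, and $p_\mu$ is
inert if $\mu_l=m$ and splits otherwise. For $T\subset\{1,\dots,n\}^k$ choose
$S_T\in\mathcal S$ such that $\Sigma(S_T)$ consists of $2$, of the $p_\mu$ with
$\mu\in T$, and also of $q$ when $\#T$ is even.

Fix $\mu$. The primes of $\Sigma(S_T)$ that split in none of the $k$ fields
$\End^0(E_{l,\mu_l})$ are $2$ and, if $\mu\in T$, the prime $p_\mu$. They
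contain a nonempty even subset exactly when $\mu\in T$. Hence
$\varphi(S_T;E_{1,\mu_1},\dots,E_{k,\mu_k})$ holds if and only if $\mu\in T$.
\end{proof}

\section{Curves and their jacobians}

In this section we extend Scanlon's definition of $I_1$ in $\C(t)$ to higher
dimensions.

\begin{lem}
\label{pencil}
Let $X\subset\P^N$ be an abelian variety of dimension at least $2$ and let $Y$
be an abelian variety. Then $X$ has a smooth linear curve section whose
jacobian is isogenous to $X\times X'$ with $\Hom(X',Y)=0$.
\end{lem}

\begin{proof}
Take a Lefschetz pencil $C_v$ on a smooth two-dimensional linear section of
$X$. Then $H^1(C_v,\Q)$ is the direct sum of $H^1(X,\Q)$ and the span $H_v$ of
the vanishing cycles, and the intersection form is nondegenerate on $H_v$
(\cite{Voisin}, Ch. 2 and 3). Let $X'_v$ be the factor of the jacobian
corresponding to $H_v$.

Suppose that $\Hom(X'_v,Y)\ne0$ for every smooth member. Then there is a
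nonzero homomorphism over the geometric generic point. It gives a nonzero class
in $H_v$ that is fixed by a subgroup of finite index of the monodromy group.
That subgroup contains a positive power of each Picard--Lefschetz transvection.
So the class is orthogonal to all vanishing cycles, which is impossible.
\end{proof}

\begin{thm}
\label{define}
For $g\ge2$ the structure $\C_g$ is definable in the field $\C(t)$.
\end{thm}

\begin{proof}
The subfield $\C$ is defined by $\exists y\,(x^3+y^3=1)$. Choose an algebraic
family of $g$-dimensional abelian varieties $X_s\subset\P^N$ of some fixed
degree $d$, whose base maps onto $\Ag_g$. Let $f\in\C[t,y]\setminus\C[t]$ range
over the irreducible polynomials of degree at most $d$. The fields
$K_f=\C(t)[y]/(f)$ are interpretable in $\C(t)$ uniformly in $f$. Hence so are
the groups $X_s(K_f)$, uniformly in $s$ and $f$.

Let $J_f$ be the jacobian of $K_f$ and put $r(f,s)=\rk\Hom(J_f,X_s)$. The group
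$X_s(\C)$ is divisible and $X_s(K_f)/X_s(\C)=\Hom(J_f,X_s)$. Therefore
$$\#\bigl(X_s(K_f)/2X_s(K_f)\bigr)=2^{r(f,s)}.$$
Since $r(f,s)$ is bounded in terms of $g$ and $d$, the condition
``$r(f,s)=r(f,s')$ for all $f$'' is first-order. It holds when $X_s$ and
$X_{s'}$ are isogenous.

Conversely, suppose that it holds. Linear curve sections of $X_s$ and $X_{s'}$
have plane models of degree $d$. Applying Lemma \ref{pencil} to both varieties,
with $Y=X_s\times X_{s'}$, we obtain
$$\rk\End(X_s)=\rk\Hom(X_s,X_{s'})=\rk\End(X_{s'}).$$
Let the simple abelian varieties $B$ occur in $X_s$ and $X_{s'}$ with
multiplicities $m_B$ and $m'_B$. The equalities give
$\sum_B(m_B-m'_B)^2\,\rk\End(B)=0$. So $X_s$ and $X_{s'}$ are isogenous.
\end{proof}

\section{Modular equations and derivations}

From now on $I=I_1$, and $\td$ denotes transcendence degree. In any field of
characteristic zero we write $a\approx b$ if $\Phi_N(a,b)=0$ for some positive
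integer $N$. On $\C$ this is the relation $I$. In a saturated elementary
extension of $\C_1$ it is strictly finer than $I$.

For a derivation $\partial$ and an element $y$ with $\partial y\ne0$ put
$$\Sch(y)=\frac{\partial^3y}{\partial y}
-\frac32\left(\frac{\partial^2y}{\partial y}\right)^2,\quad
\chi(y)=\Sch(y)+\rho(y)(\partial y)^2,$$
where
$$\rho(y)=\frac{y^2-1968y+2654208}{2y^2(y-1728)^2}.$$
The differential equation of the modular function says that
$\chi(j(z))=\Sch(z)$ for each nonconstant holomorphic germ $z$ with values in
the upper half-plane.

\begin{lem}
\label{schwarz}
Let $\partial$ be a derivation of $\C$ and suppose that $I(a,b)$ holds. Then
either $\partial a=\partial b=0$, or both are nonzero and $\chi(a)=\chi(b)$.
\end{lem}

\begin{proof}
Each of $a,b$ is algebraic over the field generated by the other, so
$\partial a=0$ if and only if $\partial b=0$. Assume that $\partial a\ne0$.
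Then $a$ is transcendental and $\Q(a,b)\cong\Q(j(z),j(Nz))$ for some $N$. By
the chain rule,
$$\frac{\chi(b)-\chi(a)}{(\partial a)^2}
=\Sch_{d/da}(b)+\rho(b)\left(\frac{db}{da}\right)^2-\rho(a).$$
The right side lies in $\Q(a,b)$ and does not involve $\partial$. The same
identity for $j(z)$, $j(Nz)$ and $d/dz$ shows that it vanishes.
\end{proof}

We use the Ax--Schanuel theorem of Pila and Tsimerman.

\begin{thm}[\cite{PT}, Th. 1.3]
\label{as}
Let $(L,\partial)$ be a differential field of characteristic zero with field of
constants $C$. Let $z_i,a_i$ $(1\le i\le n)$ be nonconstant elements with
$\chi(a_i)=\Sch(z_i)$ and $a_i\not\approx a_l$ for $i\ne l$. Put
$a_i'=\partial a_i/\partial z_i$ and $a_i''=\partial a_i'/\partial z_i$. Then
the $4n$ elements $z_i,a_i,a_i',a_i''$ have transcendence degree at least
$3n+1$ over $C$.
\end{thm}

\begin{cor}
\label{ascor}
Let $a_1,\dots,a_n\in L$ $(n\ge1)$ be nonconstant, with $a_i\not\approx a_l$
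for $i\ne l$. If the $\chi(a_i)$ take at most $m$ values then
$\td(a_1,\dots,a_n/C)\ge n-m+1$.
\end{cor}

\begin{proof}
For each of these values adjoin a nonconstant $z$ having it as $\Sch(z)$.
Enlarging the constants can only decrease $\td(a_1,\dots,a_n/C)$. In Theorem
\ref{as} the $z_i$ contribute at most $m$ to the transcendence degree, and the
$a_i',a_i''$ at most $2n$.
\end{proof}

\begin{defn}
A {\sl pattern} is a partition of $\{1,\dots,n\}$ into blocks, in which some of
the blocks $\beta$ are given an {\sl anchor} $c_\beta\in\C$. A {\sl solution}
is a point $x\in\C^n$ such that $I(x_i,x_l)$ holds whenever $i,l$ lie in one
block, and $I(x_i,c_\beta)$ holds whenever $i$ lies in an anchored block
$\beta$. For $U\subset\{1,\dots,n\}$ let $\pi_U$ be the projection to the
coordinates in $U$, and put
$$e(U)=\#U-\#\{\text{unanchored blocks that meet }U\},\quad
e=e(\{1,\dots,n\}).$$
An irreducible variety $V\subset\A^n$ is {\sl free} if no coordinate is
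constant on $V$ and no $\Phi_N(x_i,x_l)$ with $i\ne l$ vanishes on $V$.
\end{defn}

\begin{thm}
\label{dense}
Fix a pattern. Let $V\subset\A^n$ be a free variety of dimension $e$ such that
$\dim\pi_U(V)\ge e(U)$ for all $U$. Then the solutions lying on $V$ are Zariski
dense in $V$. The same is true in every elementary extension of $\C_1$.
\end{thm}

\begin{proof}
Let $p\in V$ be a very general point. Then $V$ is smooth at $p$, no $p_i$ is
$0$ or $1728$, we have $p_i\not\approx p_l$ for $i\ne l$, and the fibre of each
$\pi_U$ through $p$ has dimension $e-\dim\pi_U(V)$. By means of $j$ we lift the
germ $(V,p)$ to a germ $(\tilde V,\zeta)$ in the $n$th power of the upper
half-plane.

For an unanchored block $\beta$ select one index in $\beta$, and let $w_\beta$
be the corresponding coordinate function. For an anchored block let $w_\beta$
be a constant with $j(w_\beta)=c_\beta$. Exactly $e$ indices have not been
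selected. For each of them, say $i\in\beta$, choose $\gamma_i\in\SL_2(\R)$ such
that $\zeta$ satisfies
\begin{equation}
\label{system}
z_i=\gamma_iw_\beta.
\end{equation}

We claim that $\zeta$ is an isolated solution of these $e$ equations on
$\tilde V$. Otherwise there is a nonconstant holomorphic arc of solutions
through $\zeta$. Let $U$ be the set of those $i$ for which $z_i$ is constant on
the arc. It is a proper subset, it is a union of blocks, and it contains all
anchored blocks. For $i\notin U$ the germ $\chi(j(z_i))=\Sch(z_i)$ depends only
on the block of $i$. By Corollary \ref{ascor}, the germs $j(z_i)$ have
transcendence degree at least $e-e(U)+1$ over $\C$. But the image of the arc
lies in the fibre of $\pi_U$ through $p$, whose dimension is at most $e-e(U)$.
This proves the claim.

An isolated zero of $e$ holomorphic functions of $e$ variables survives small
perturbations of the functions. Since $\SL_2(\Q)$ is dense in $\SL_2(\R)$, we
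obtain points of $\tilde V$, arbitrarily close to $\zeta$, that satisfy
\eqref{system} with rational $\gamma_i$. Their images in $V$ are solutions.
Very general points are dense, so the first assertion follows.

The degree of $\Phi_N$ tends to infinity with $N$. So for varieties of bounded
degree, freeness involves only finitely many $N$, and the hypotheses are
first-order. For each bound on the degree of a hypersurface not containing $V$,
the existence of a solution on $V$ outside that hypersurface is first-order as
well. This gives the second assertion.
\end{proof}

\section{Strong subfields and types}

Fix an infinite cardinal $\kappa$ and an expansion $\EE$ of $\Qb$ by countably
many relations. Expand $\C_1$ by a predicate for $\Qb$, by the relations of
$\EE$, and by a second sort consisting of all derivations of $\C$, with the
evaluation map. Take a $\kappa^+$-saturated elementary extension, with field
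sort $\Omega$, in which the interpretation $\Qb^*$ of $\Qb$ is a strongly
$\kappa^+$-homogeneous model of the theory of $\EE$. A special model of
suitable cardinality has these properties (\cite{Hodges}, \S 10.4).

We call the derivations in the second sort {\sl internal}. They satisfy Lemma
\ref{schwarz}, and their common kernel is $\Qb^*$. By saturation, every set of
cardinality at most $\kappa$ is killed by a nonzero internal derivation. Note
also that $\Qb^*$ is a union of $I$-classes.

Below, $K,L,M,C$ denote algebraically closed subfields of $\Omega$. Each of
them is a union of $\approx$-classes. For a finite set $A\subset\Omega$ let
$e(A/K)$ be the number of $\approx$-classes that meet $A$ but not $K$, minus
the number of $I$-classes that meet $A$ but not $K$. This is a nondecreasing
function of $A$. Put
$$\delta(A/K)=\td(A/K)-e(A/K).$$
If $L\supset K$ has finite transcendence degree, let $e(L/K)$ be the supremum
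of $e(A/K)$ over finite $A\subset L$, and put $\delta(L/K)=\td(L/K)-e(L/K)$.
Counting classes gives
\begin{equation}
\label{add}
\delta(M/K)=\delta(M/L)+\delta(L/K)\quad\text{for }K\subset L\subset M,
\end{equation}
\begin{equation}
\label{sub}
\delta(A/M\cap C)\ge\delta(A/C)\quad\text{for }A\subset M.
\end{equation}

\begin{defn}
The field $K$ is {\sl strong} if $\delta(A/K)\ge0$ for every finite
$A\subset\Omega$.
\end{defn}

The union of a chain of strong fields is strong. If $K$ is strong and
$x\in\Omega$, consider the fields $L\supset K(x)$ of finite transcendence
degree over $K$. One that minimizes $\delta(L/K)$ is strong, by \eqref{add}.

\begin{lem}
\label{strict}
\begin{enumerate}
\item[(i)]
Let $C$ be the kernel of an internal derivation. If $M\not\subset C$ has finite
transcendence degree over $M\cap C$ then $\delta(M/M\cap C)\ge1$.
\item[(ii)]
If $A\not\subset\Qb^*$ is finite then $\delta(A/\Qb^*)\ge1$. In particular,
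$\Qb^*$ is strong.
\item[(iii)]
If Conjecture \ref{zp} holds then $\Qb$ is strong.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{schwarz}, $C$ is a union of $I$-classes, and $\chi$ is
constant on each $I$-class outside $C$. So Corollary \ref{ascor} gives
$\delta(A/C)\ge1$ for every finite $A\not\subset C$. Now apply \eqref{sub}.

(ii) We show that $\delta(M/\Qb^*)\ge1$ for every proper extension $M$ of
$\Qb^*$ of finite transcendence degree, by induction on that degree. Choose an
internal derivation whose kernel $C$ does not contain $M$. Then
$\delta(M\cap C/\Qb^*)\ge0$ by induction, and we conclude by (i) and
\eqref{add}.

(iii) Let $a=(a_1,\dots,a_n)$ represent the $\approx$-classes that meet $A$ but
not $\Qb$. The relation $I$ defines a pattern with a tuple of anchors $c$ in
$\Qb$, and $e=e(A/\Qb)$. Let $V$ be the locus of $a$ over $\Qb$. It is free.
The Zariski closure of the set of complex solutions on $V$ is invariant under
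$\Aut(\C/\Qb)$, so it is defined over $\Qb$. By elementarity it contains $a$,
and so it equals $V$.

The smallest special subvariety containing $V\times\{c\}$ is
$T=\A^n\times T_c$, where $T_c$ is the smallest one containing $c$. If $x$ is a
solution then $(x,c)$ satisfies $e$ modular equations, which cut out special
subvarieties of codimension $e$ in $T$. Conjecture \ref{zp} therefore gives
$e\le\dim V$, that is, $\delta(A/\Qb)\ge0$.
\end{proof}

We treat two situations simultaneously.
\begin{enumerate}
\item[(a)] $P=\Qb^*$, and $\sigma$ is an automorphism of $P$ as a model of the
theory of $\EE$.
\item[(b)] Conjecture \ref{zp} holds, $P=\Qb$, and $\sigma$ is the identity.
\end{enumerate}
In both of them $P$ is strong. Call $K\supset P$ {\sl small} if
$\td(K/P)\le\kappa$. Call $a\in K\setminus P$ {\sl linked in $K$} if $I(a,b)$
holds for some $b\in K$ with $b\not\approx a$. A small field has at most
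$\kappa$ linked elements. Indeed, it is a directed union of at most $\kappa$
fields $L$ with $e(L/P)\le\td(L/P)<\infty$, and $\approx$-classes are
countable.

\begin{defn}
An isomorphism $f:K\to K'$ of small strong fields is {\sl admissible} if it
extends $\sigma$ and $I(a,b)\Leftrightarrow I(f(a),f(b))$ for all
$a\in K\setminus P$ and $b\in K$.
\end{defn}

\begin{thm}
\label{extend}
Let $f:K\to K'$ be admissible, and let $L\supset K$ be a strong field of finite
transcendence degree over $K$. Then $f$ extends to an admissible isomorphism
with domain $L$.
\end{thm}

\begin{proof}
We may assume that $L\ne K$. By induction it suffices to extend $f$ to some
strong field $L_1\ne K$ between $K$ and $L$.

{\bf Case 1}. Suppose that $\delta(L_1/K)\ge1$ for every intermediate field
$L_1\ne K$. Take $x\in L\setminus K$ and $L_1=K(x)^{\alg}$. Then
$\delta(L_1/K)=1$ and $e(L_1/K)=0$. For $M\supset L_1$ of finite transcendence
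degree, \eqref{add} and \eqref{sub} give
$$\delta(M/K)=\delta(M/M\cap L)+\delta(M\cap L/K)\ge1.$$
Thus $L_1$ is strong.

Choose a nonzero internal derivation whose kernel $C$ contains $K'$. Take
$x'\notin C$ and put $L_1'=K'(x')^{\alg}$. For $M\supset L_1'$ of finite
transcendence degree, Lemma \ref{strict}(i) gives
$$\delta(M/K')=\delta(M/M\cap C)+\delta(M\cap C/K')\ge1.$$
So $L_1'$ is strong and $e(L_1'/K')=0$. In both $L_1$ and $L_1'$ a new element
is therefore $I$-related only to its own $\approx$-class. Hence any field
isomorphism $L_1\to L_1'$ extending $f$ is admissible.

{\bf Case 2}. Otherwise choose an intermediate field $L_1\ne K$ with
$\delta(L_1/K)=0$, of least transcendence degree. It is strong by \eqref{add}.
Consider the $\approx$-classes in $L_1\setminus K$ that are $I$-related to
another $\approx$-class in $L_1$. There are finitely many of them; let
$a=(a_1,\dots,a_n)$ be representatives. The relation $I$ defines a pattern with
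anchors in $K$, in which every unanchored block has at least two elements. We
have
$$\td(a/K)\ge e=e(L_1/K)=\td(L_1/K),$$
so $L_1=K(a)^{\alg}$. The locus $V$ of $a$ over $K$ is free of dimension $e$,
and $\dim\pi_U(V)\ge e(U)$ for all $U$, because $K$ is strong. Moreover,
\begin{equation}
\label{minimal}
\dim\pi_U(V)>e(U)\quad\text{if }\emptyset\ne U\ne\{1,\dots,n\}.
\end{equation}
Indeed, in the case of equality the minimality of $L_1$ gives
$K(\pi_U(a))^{\alg}=L_1$, whence $e(U)=e$. But the removal of any index lowers
$e$.

Transport $V$ and the anchors by $f$, and put $V'=f(V)$. We look for a solution
$a'\in V'(\Omega)$ whose coordinates lie outside $K'$ and in distinct
$\approx$-classes. In situation (b) the field $K'$ has cardinality at most
$\kappa$. So Theorem \ref{dense} and saturation give a solution that is generic
over $K'$.

In situation (a) choose an algebraically closed $K_0\subset K'$ of cardinality
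at most $\kappa$ that contains the anchors and all linked elements of $K'$, and
over which both $V'$ and the Zariski closure of $V'\cap P^n$ are defined. Take
a solution $a'$ that is generic over $K_0$, and put $U=\{i\mid a_i'\in K'\}$.
The $a_i'$ lie in distinct $\approx$-classes, since $V'$ is free. As $K'$ is
strong,
$$e-e(U)\le e(a'/K')\le\td(a'/K')\le e-\dim\pi_U(V).$$
By \eqref{minimal}, $U$ is either empty or the whole set.

Suppose that it is the whole set. Each $a_i'$ lies outside $K_0$, so it is not
linked in $K'$. Yet it is $I$-related to another $\approx$-class in $K'$.
Hence $a'\in P^n$. By the choice of $K_0$, the set $V'\cap P^n$ is dense in
$V'$, so $V'$ and $V$ are defined over $P$. There are no anchors: the image of
an anchor would lie in $P$, hence so would the anchor and some $a_i$. Thus
$\td(a/P)=e=e(a/P)$, which contradicts Lemma \ref{strict}(ii). So $U$ is empty.

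In both situations we now have $\td(a'/K')\ge e(a'/K')\ge e$. Therefore $a'$ is
generic in $V'$ over $K'$, and $f$ extends to a field isomorphism
$$L_1\to L_1'=K'(a')^{\alg},\quad a\mapsto a'.$$
It carries $I$-related pairs involving a new element to $I$-related pairs. Any
further such pair in $L_1'$ would give $e(L_1'/K')>e=\td(L_1'/K')$, which is
impossible since $K'$ is strong. Finally, $\delta(L_1'/K')=0$, so $L_1'$ is
strong.
\end{proof}

\begin{cor}
\label{elementary}
Admissible isomorphisms are elementary maps. In situation {\rm (a)} this refers
to the language with $+,\cdot,I^{\tr}$ and the relations of $\EE$, and in
situation {\rm (b)} to the language with $+,\cdot,I$.
\end{cor}

\begin{proof}
These isomorphisms preserve the basic relations. By Theorem \ref{extend},
applied for $\sigma$ and for $\sigma^{-1}$, they form a back-and-forth system.
\end{proof}

\begin{thm}
\label{count}
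Let $B_0\subset\Omega$ have cardinality at most $\kappa$. In situation
{\rm (a)} assume that $\EE$ is $\kappa$-stable. Then the elements of $\Omega$
realize at most $\kappa$ types over $B_0$, in the language of Corollary
\ref{elementary}.
\end{thm}

\begin{proof}
Adjoining the elements of $B_0$ one at a time, we find a small strong field
$K\supset B_0$. For $x\in\Omega$ choose a strong field $L\supset K(x)$ of
finite transcendence degree over $K$. Since $e(L/K)$ is finite, there is a
finite tuple $a$ in $L$, beginning with $x$, with two properties. First,
$L=K(a)^{\alg}$. Second, the equivalence relation $I$ on $L$ is generated by
$\approx$, by its restriction to $K$, and by its restriction to the entries of
$a$.

In situation (b) record the ideal of $a$ over $K$ and the restriction of $I$ to
the entries of $a$. There are at most $\kappa$ possible records. If $x$ and
$x'$ have the same record then some admissible isomorphism fixes $K$ and sends
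$x$ to $x'$. By Corollary \ref{elementary} they have the same type over $B_0$.

In situation (a) choose an algebraically closed $B\subset K$ of cardinality at
most $\kappa$ that contains $B_0$, a transcendence basis of $K/P$, and all
linked elements of $K$. Adjoining coefficients of $P$-linear relations
countably many times, we may assume that $B$ and $P$ are linearly disjoint over
$B\cap P$. The ideal of $a$ over the compositum $BP$ is generated by finitely
many polynomials $G_\nu(X,c)$, where $G_\nu\in B[X,Y]$ and $c$ is a finite
tuple in $P$. Record the $G_\nu$, the restriction of $I$ to the entries of $a$,
and the type of $c$ over $B\cap P$ in the language of $\EE$. Again there are at
most $\kappa$ possible records.

Suppose that $x'$, with data $L',a',c'$, has the same record as $x$. By
homogeneity there is an automorphism $\sigma$ of $P$, preserving the relations
of $\EE$, that fixes $B\cap P$ and sends $c$ to $c'$. Together with the
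identity of $B$ it defines an automorphism of $BP$. This extends to a field
isomorphism $f:L\to L'$ with $f(a)=a'$. Since $K=(BP)^{\alg}$, we have
$f(K)=K$. The map $f$ preserves $\approx$ and fixes the linked elements of $K$,
so it respects $I$ on $K\setminus P$. By the choice of $a$ and $a'$ it is
admissible. Corollary \ref{elementary} shows that $x$ and $x'$ have the same
type over $B_0$.
\end{proof}

{\bf Proof of main results}.
Theorem \ref{high} follows from Corollary \ref{four}, because $I_4$ is
definable in $\C_g$ for $g\ge4$. Corollary \ref{ct} follows from Corollary
\ref{four} and Theorem \ref{define} with $g=4$. Since $\Omega$ is
$\kappa^+$-saturated, Theorem \ref{count} in situation (a) gives the first
assertion of Theorem \ref{low}(i). The other two are obtained by taking for
$\EE$ the pure field $\Qb$ and the structure $(\Qb,+,\cdot,I_1)$. Theorem
\ref{count} in situation (b), with $\kappa=\aleph_0$, gives Theorem
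\ref{low}(ii).

\end{document}
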